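\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{MainTheorem}{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bM}{\overline{M}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\irr}{\mathrm{irr}}

\begin{document}

\title[The $\QQ$-Picard group via hard Lefschetz]
{The $\QQ$-Picard group of the moduli space of curves\\
via the hard Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moriwaki's theorem: in every characteristic, the
tautological classes span the $\QQ$-Picard group of the moduli space of stable
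pointed curves, and its $\ell$-adic cycle map is an isomorphism.
The complex case is proved along the way, without Teichm\"uller theory
or Harer's theorems.
\end{abstract}

\maketitle

\section*{Introduction}

Fix integers $g,n\geq 0$ with $2g-2+n>0$. Write $\bM_{g,n}$ for the coarse
moduli space of stable $n$-pointed curves of genus $g$ over an algebraically
closed field $k$, and $M_{g,n}$ for the locus of smooth curves.
By the \emph{tautological classes} in
$\Pic(\bM_{g,n})_\QQ=\Pic(\bM_{g,n})\otimes\QQ$ we mean the Hodge class
$\lambda$, the cotangent classes $\psi_1,\dots,\psi_n$ and the classes of the
boundary divisors. This note gives a new proof of the following result of
Moriwaki \cite{Mo}.

\begin{MainTheorem}[cf. Theorem~\ref{thm:main}]
Over any algebraically closed field $k$, the tautological classes span
$\Pic(\bM_{g,n})_\QQ$, and for each prime $\ell\neq\operatorname{char}k$ the
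cycle map
\[
\Pic(\bM_{g,n})\otimes\QQ_\ell\to H^2_{et}(\bM_{g,n},\QQ_\ell)
\]
is an isomorphism.
\end{MainTheorem}

The complex case goes back to Harer \cite{H1}. The shortest earlier route to
the theorem that we know has three stages. The first is Harer's bound on the
virtual cohomological dimension of the mapping class group \cite{H2}, which
comes from a cell decomposition of Teichm\"uller space. In the second,
Arbarello and Cornalba \cite{AC} combine this bound with mixed Hodge theory and
an inductive computation to determine $H^1$ and $H^2$ over $\CC$. The third is
the passage to characteristic $p$. For it, Moriwaki uses smooth covers given by
non-abelian level structures and a simple connectedness theorem; his comparison
of cohomology groups can be replaced by that of van den Bogaart and Edixhoven
\cite{BE}. The integral refinement of Fringuelli and Viviani \cite{FV} also
starts from the complex case.

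We use neither of the first two stages, nor the special covers of the third.
Put $N=3g-3+n$ and let $\kappa$ be the usual ample class on $\bM_{g,n}$ over
$\CC$. Counting the distinct zeros of a differential shows that, for
$N\geq3$ and $n\geq 1$,
\[
\text{$\kappa^{N-2}$ is represented by a cycle in the boundary}
\]
(\S\ref{sec:kappa}). A class in $H^2$ that vanishes on the boundary divisors
is therefore killed by $\kappa^{N-2}$, so it is zero by the hard Lefschetz
theorem. By induction, $H_2$ is spanned by one-dimensional strata
(\S\ref{sec:boundary}). One linear equivalence on $\bM_{0,5}$ then shows that
$H^2$ is tautological (\S\ref{sec:relations}). A local computation of vanishing
cycles and the Kummer sequence give the theorem over $k$ (\S\ref{sec:main}).
A reader who grants the complex case, as \cite{Mo} does, needs only this last
section. Apart from standard facts on moduli spaces, Chow groups, Picard
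schemes and \'etale cohomology, we quote only the two results in
\S\ref{subsec:quoted}.

Induction through the boundary is the strategy of \cite{AC}. The vanishing in
\S\ref{sec:kappa} is a weak form of a theorem of Looijenga \cite{Lo}. Our
direct proof of it combines his method of trivializing a line bundle on
successive strata with a computation of Chen \cite[Proposition~2.1]{Ch}.
Differentials with prescribed residues were used by Grushevsky and Krichever
\cite{GK} for the related problem of bounding complete subvarieties. The curves
in \S\ref{sec:relations} and their intersection numbers are those of Faber and
of Gibney, Keel and Morrison \cite[\S2]{GKM}. Section~\ref{sec:main} adapts
\cite[\S3]{BE} and the use of the Kummer sequence in \cite{Mo}. The main new
point, as far as we know, is that hard Lefschetz and a vanishing statement
about the single class $\kappa$ can replace Harer's bound. According to
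\cite[\S6]{CY}, no algebro-geometric proof that $\Pic(M_g)$ has rank one for
$g\geq3$ was known without Harer's topological input; see also \cite{AC2}.

\section{Notations and conventions}

\subsection{}\label{subsec:moduli}
The moduli stack of stable $n$-pointed curves of genus $g$ is a smooth proper
Deligne--Mumford stack over $\ZZ$ with projective coarse space \cite{Kn}.
Over $k$, the coarse space $\bM_{g,n}$ is a normal $\QQ$-factorial variety of
dimension $N=3g-3+n$. We use three general properties of coarse spaces.
They are \'etale locally of the form $U/G$, with $U$ affine and \'etale over
the stack and $G$ finite. Their formation commutes with flat base change, and
with arbitrary base change up to a universal homeomorphism. A positive power of
each line bundle on the stack descends to the coarse space.

\subsection{}
Let $f:C\to S$ be a family of stable curves with marked sections
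$s_1,\dots,s_n$ and relative dualizing sheaf $\omega$. We put
\[
\EE=f_*\omega,\quad \lambda=c_1(\EE),\quad \psi_i=c_1(s_i^*\omega),\quad
K=c_1\bigl(\omega(\textstyle\sum s_i)\bigr),\quad \kappa=f_*(K^2).
\]
A \emph{label} is a pair $a=(h,I)$ with $0\leq h\leq g$ and
$I\subseteq[n]=\{1,\dots,n\}$. Its genus is $g(a)=h$ and its complement is
$a^c=(g-h,[n]\setminus I)$. Labels with disjoint sets are added componentwise.
We write $0=(0,\emptyset)$ and $e=(1,\emptyset)$.

A node has \emph{type} $\irr$ if it is non-separating, and type $\{a,a^c\}$ if
the genera and markings of its two sides are $a$ and $a^c$. The classes of the
corresponding divisors of the stack are $\delta_\irr$ and
$\delta_a=\delta_{a^c}$. We give the $i$-th marked point the type $\{a,a^c\}$
with $a=(0,\{i\})$, and for this $a$ we set $\delta_a=\delta_{a^c}=-\psi_i$.
The tautological classes come from line bundles on the stack over $\ZZ$.

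\subsection{}
Each stable graph gives a finite \emph{gluing map}
$\prod_v\bM_{g_v,n_v}\to\bM_{g,n}$. The gluing maps of graphs with one edge
are called \emph{boundary maps}; their images cover
$\bM_{g,n}\setminus M_{g,n}$. An \emph{F-curve} is the restriction of a gluing
map to one factor $\bM_{0,4}$ or $\bM_{1,1}$, the other coordinates being
fixed. Its class is the push-forward of the fundamental class of that factor.

\subsection{}\label{subsec:chow}
In \S\S\ref{sec:kappa}--\ref{sec:relations} the ground field is $\CC$, and
Chow groups and singular (co)homology have rational coefficients. Varieties are
irreducible. For a $\QQ$-line bundle $A$ on a variety $X$, we say that
$A^m=0$ \emph{on} $X$ if $A^m\cap[X]=0$ in $\CH_*(X)$. By the projection
formula, this may be checked on any variety that is finite and surjective over
$X$.

\subsection{}\label{subsec:quoted}
We quote the following two theorems.
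\begin{enumerate}
\item[(A)] (Cornalba \cite[Theorem~2.2]{Co}.) The class $\kappa$ is ample on
$\bM_{g,n}$ over $\CC$.
\item[(B)] (Poincar\'e duality and hard Lefschetz; see \cite[\S1]{St}.) Let $X$
be a complex projective variety of dimension $N$ with quotient singularities,
and $A$ an ample class. Then $\cap[X]:H^i(X)\to H_{2N-i}(X)$ is bijective for
all $i$, and $A^{N-i}:H^i(X)\to H^{2N-i}(X)$ is bijective for $i\leq N$.
\end{enumerate}

\section{Vanishing of a power of $\kappa$}\label{sec:kappa}

The geometric input of our proof is the following statement.

\begin{Theorem}\label{thm:kappa}
If $n\geq1$ and $m\geq\max(1,N-2)$, then $\kappa^m=0$ on $M_{g,n}$.
\end{Theorem}

It rests on one lemma.

\begin{Lemma}\label{lem:zeros}
Let $f:C\to S$ be a family of smooth $n$-pointed curves over a variety.
Suppose that $K=q_1+\dots+q_d$ in $\Pic(C)_\QQ$, where $d\geq1$ and the $q_j$
are sections disjoint from the marked sections. Then $\kappa^d=0$ on $S$.
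\end{Lemma}

\begin{proof}
Suppose first that any two of the $q_j$ are equal or disjoint. After
renumbering, $K=\sum_{j=1}^r m_jq_j$ with $m_j>0$ and $q_1,\dots,q_r$ disjoint.
Since $q_j$ misses the marked sections, $q_j^*K$ is the class of its conormal
bundle $q_j^*\omega$. Pulling back the formula for $K$ by $q_j$ thus gives
$q_j^*K=-m_j\,q_j^*K$. Hence $q_j^*K=0$, and
\[
\kappa\cap[S]=f_*(K^2\cap[C])=\sum_j m_j\,q_j^*K\cap[S]=0.
\]

In general, let $S_r\subseteq S$ be the closed set over which
$\{q_1,\dots,q_d\}$ consists of at most $r$ points. Then $S_d=S$ and
$S_0=\emptyset$. Let $Y$ be a closed subvariety of $S_r$ not contained in
$S_{r-1}$. Over $Y\setminus S_{r-1}$ the number of distinct points is constant,
so any two of the sections are equal or disjoint there. By the first case and
the localization sequence, $\kappa\cap[Y]$ is represented by a cycle on
$S_{r-1}$. Thus $\kappa$ takes classes supported on $S_r$ to classes supported
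on $S_{r-1}$. Apply this $d$ times to $[S]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
The case $g=0$ is clear, since $M_{0,n}$ is open in an affine space. For
$g\geq1$, let $B$ be a component of the moduli space of smooth $n$-pointed
curves with a basis of the $4$-torsion of the Jacobian. It is a smooth variety,
finite and surjective over $M_{g,n}$, with a universal family $f:C\to B$. It
suffices to show that $\kappa^m=0$ on $B$.

\medskip
\emph{The case $g\geq3$.}
A point of order two of the Jacobian gives a line bundle $\tau$ on $C$ which is
non-trivial on every fiber. Normalizing it along $s_1$, we have
$\tau^{\otimes2}\simeq\OO_C$. After replacing $B$ by a connected finite \'etale
cover, we may assume that every $s_i^*\tau$ is trivial. Put
\[
L=\omega(\textstyle\sum s_i)\otimes\tau,\qquad d=2g-2+n.
\]
Then $L$ has degree $d$ on the fibers, its class in $\Pic(C)_\QQ$ is $K$, and
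residues trivialize each $s_i^*L$. On every fiber
$H^1(\omega\otimes\tau)=H^0(\tau^{-1})^\vee=0$, so evaluation is a surjection
of vector bundles
\[
f_*L\longrightarrow\textstyle\bigoplus_i s_i^*L\simeq\OO_B^{\oplus n}.
\]

Let $V\to B$ be the affine bundle of sections with value $(1,\dots,1)$. The
pull-back $\CH_*(B)\to\CH_*(V)$ is bijective. Indeed, $V$ is the complement, in
a projective bundle over $B$, of a hyperplane subbundle cut out by a section of
$\OO(1)$. So the assertion follows from the projective bundle formula and the
localization sequence \cite[Theorem~3.3 and Proposition~1.8]{Fu}.

The universal section of $L$ on $C\times_BV$ vanishes on a relative divisor of
degree $d$ which misses the marked sections. Ordering its points gives a
variety $S$, finite and surjective over $V$, over which this divisor is a sum
of $d$ sections. By Lemma~\ref{lem:zeros}, $\kappa^d=0$ on $S$, hence on $V$,
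hence on $B$. Finally, $d\leq 3g-5+n=N-2$ because $g\geq3$.

\medskip
\emph{The cases $g=1,2$.}
Double covers of $\PP^1$ give finite surjections $M_{0,4}\to M_{1,1}$ and
$M_{0,6}\to M_{2,0}$. So the rational Chow groups of $M_{1,1}$ and $M_{2,0}$,
which are also those of the stacks, vanish in positive codimension. The classes
$f_*(c_1(\omega)^2)$ and $c_j(\EE)$, $j>0$, are pulled back from these stacks
and hence vanish on $B$. By adjunction,
\[
\kappa=f_*(c_1(\omega)^2)+\textstyle\sum\psi_i=\sum\psi_i .
\]
The canonical system has no base points, so $\EE\to s_i^*\omega$ is surjective
and $\psi_i^g=c_g(\EE^\vee\otimes s_i^*\omega)=0$. Therefore
$\kappa^{n(g-1)+1}=0$ on $B$. The exponent is $1$ for $g=1$ and $N-2$ for
$g=2$.
\end{proof}

\section{Comparison with the boundary}\label{sec:boundary}

We now apply hard Lefschetz to obtain the following.

\begin{Theorem}\label{thm:Fcurves}
We have $H^1(\bM_{g,n})=0$, and the classes of F-curves span $H_2(\bM_{g,n})$.
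\end{Theorem}

The next lemma is the step for which \cite{AC} uses Harer's bound and mixed
Hodge theory.

\begin{Lemma}\label{lem:restriction}
Let $i\in\{1,2\}$ and $N>i$. If $x\in H^i(\bM_{g,n})$ satisfies $\xi^*x=0$ for
every boundary map $\xi$, then $x=0$.
\end{Lemma}

\begin{proof}
Suppose that $n\geq1$. By Theorem~\ref{thm:kappa} and the localization
sequence, $\kappa^{N-i}\cap[\bM_{g,n}]$ is represented by an algebraic cycle in
the boundary. The boundary maps are finite and cover the boundary, so this
cycle equals $\sum_\xi\xi_*z_\xi$ for some algebraic cycles $z_\xi$ with
rational coefficients. In homology we get
\[
(x\cdot\kappa^{N-i})\cap[\bM_{g,n}]=\sum_\xi\xi_*(\xi^*x\cap z_\xi)=0.
\]
Hence $x=0$ by (A) and (B).

For $n=0$, consider the forgetful map $\pi:\bM_{g,1}\to\bM_{g,0}$. Its composite
with any boundary map of $\bM_{g,1}$ factors through a boundary map of
$\bM_{g,0}$, so $\pi^*x=0$ by the first case. Since
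$\pi_*(\psi_1\cap[\bM_{g,1}])$ is a positive multiple of $[\bM_{g,0}]$, the
projection formula gives $x\cap[\bM_{g,0}]=0$. Thus $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fcurves}]
We use induction on $N$. If $N\leq1$, then $\bM_{g,n}$ is a point, or is
isomorphic to $\PP^1$ and is itself an F-curve. Let $N\geq2$. By induction and
the K\"unneth formula, the source of each boundary map has $H^1=0$, and its
$H_2$ is spanned by F-curves in its factors. These map to F-curves of
$\bM_{g,n}$. So Lemma~\ref{lem:restriction} gives $H^1(\bM_{g,n})=0$. For
$N\geq3$ it also shows that a class in $H^2$ of degree zero on all F-curves
vanishes, which is the assertion on $H_2$.

It remains to see that the boundary curves, which are F-curves, span $H_2$ of
the surfaces $\bM_{0,5}$ and $\bM_{1,2}$. For $\bM_{0,5}$ this is clear: it is
the blow-up of $\PP^2$ at four general points, and its boundary consists of the
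exceptional curves and the six lines joining the points. Next, define
$\rho:\bM_{0,5}\to\bM_{1,2}$ by taking the admissible double cover branched at
the first four points, marking the two preimages of the fifth, and stabilizing.
(Their order is immaterial, as the covering involution exchanges them.) This
morphism takes boundary to boundary. It is surjective, because a smooth
$(C,p_1,p_2)$ arises from the pencil $|p_1+p_2|$. By Poincar\'e duality and the
projection formula, $\rho_*$ is surjective on $H_2$, and we are done.
\end{proof}

\section{Relations among F-curves}\label{sec:relations}

This section completes the computation over $\CC$.

\begin{Theorem}\label{thm:complex}
The tautological classes span $H^2(\bM_{g,n})$.
\end{Theorem}

\begin{proof}
The variety $\bM_{0,n}$ is smooth, projective and rational, so its $H^2$ is
spanned by divisors. Boundary divisors suffice because $\Pic(M_{0,n})=0$.
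From now on $g\geq1$. We shall reduce the F-curves to a short list, on which a
tautological class can be given arbitrary degrees.

\medskip
\emph{Step 1: the classes of F-curves.}
Moduli spaces of stable curves are connected. So all F-curves with source
$\bM_{1,1}$ have the same class, which we call $E$.

To describe the others, call the marked points of a curve in $\bM_{0,m}$ its
\emph{legs}. A \emph{decoration} is a partition of the legs into blocks $\beta$
with labels $a_\beta$, such that $a_\beta\neq0$ if $|\beta|=1$ and
\[
\sum_\beta\bigl(a_\beta+(|\beta|-1)e\bigr)=(g,[n]).
\]
A decoration gives a map $\bM_{0,m}\to\bM_{g,n}$: along each block $\beta$ with
label $(h,I)$, attach a fixed stable curve of genus $h$ marked by
$I\sqcup\beta$. There are two exceptions. A single leg labelled $(0,\{i\})$
becomes the $i$-th marked point, and the legs of a two-element block labelled
$0$ are glued to each other.

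Every F-curve with source $\bM_{0,4}$ arises in this way. By connectedness its
class depends only on the decoration, and it does not depend on the numbering
of the legs. We name these classes as follows, where $*$ is the label determined
by the others.
\[
\begin{array}{c|ccccc}
\text{class}&F(a,b,c,d)&T(a,b)&U(a)&W(a)=W(a^c)&Z\\ \hline
\text{sizes of the blocks}&1,1,1,1&1,1,2&1,3&2,2&4\\
\text{labels}&a,b,c,d&a,b,*&a,*&a-e,\ a^c-e&*
\end{array}
\]
Note that $U(a)$ occurs only for $g(a)\leq g-2$, $W(a)$ only for
$1\leq g(a)\leq g-1$, and $Z$ only for $g\geq3$.

\medskip
\emph{Step 2: one relation.}
Let $D_{ij}\subset\bM_{0,5}$ be the boundary curve on which legs $i$ and $j$
have come together. Comparing two fibers of the map $\bM_{0,5}\to\bM_{0,4}$ that
forgets the fifth leg, we get Keel's relation \cite{Ke}
\[
D_{12}+D_{34}=D_{13}+D_{24}.
\]
A decoration of five legs turns $D_{ij}$ into an F-curve, whose decoration is
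obtained by fusing $i$ and $j$ into one leg. If $i$ and $j$ lie in one block,
then $e$ is added to its label. Otherwise their blocks are merged and the labels
are added. This gives the relations below, with the terms in the order
$D_{12},D_{34},D_{13},D_{24}$.
\[
\begin{array}{c|l|l|l}
&\text{blocks}&\text{labels}&\text{relation}\\ \hline
(1)&12,\,3,\,4,\,5&a-e,\,b,\,c,\,d&F(a,b,c,d)+T(b+c,d)=T(c,d)+T(b,d)\\
(2)&12,\,4,\,35&a-e,\,b,\,*&T(a,b)+W(a)=U(b)+W(a+b)\\
(3)&3,\,4,\,125&a,\,b,\,*&T(a,b)+U(a+b)=U(b)+U(a)\\
(4)&12,\,345&a-e,\,*&U(a)+W(a)=Z+Z\\
(5)&2,\,1,\,3,\,45&a,\,b,\,c,\,*&T(a+b,c)+T(a,b)=T(a,b+c)+T(b,c)
\end{array}
\]
Each relation applies whenever its first term is defined, provided that
$g(a)\geq1$ in (1), (2) and (4), and $g(a+b)\leq g-2$ in (3).

Some label of $F(a,b,c,d)$ has positive genus, so (1) eliminates the classes
$F$. Suppose that $g\geq2$. Then (2) eliminates $T(a,b)$ if $a$ or $b$ has
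positive genus, and (3) does so otherwise. Next, (4) eliminates $U(a)$ for
$g(a)\geq1$. By Theorem~\ref{thm:Fcurves}, $H_2(\bM_{g,n})$ is spanned by
\begin{equation}\tag{6}
E,\qquad Z\ \ (\text{if }g\geq3),\qquad U(a)\ \ (g(a)=0),\qquad
W(a)\ \ (1\leq g(a)\leq g-1).
\end{equation}
This list has exactly one entry $U(a)$ or $W(a)$ for each type $\{a,a^c\}$.

Suppose that $g=1$, and write $I$ for the label $(0,I)$. Only $E$ and the
classes $T(I,J)$ remain. For $P\subseteq[n]$ with $|P|\geq2$ and least element
$p$, put $T_P=T(\{p\},P\setminus\{p\})$. Let $I\sqcup J=P$ with $p\in I$. If
$I\neq\{p\}$, apply (5) with $(a,b,c)=(\{p\},I\setminus\{p\},J)$. It shows that
$T(I,J)-T_P$ is a combination of classes $T(I',J')$ with $|I'\cup J'|<|P|$. By
induction, $H_2(\bM_{1,n})$ is spanned by
\begin{equation}\tag{7}
E,\qquad T_P\ \ (|P|\geq2).
\end{equation}

\medskip
\emph{Step 3: degrees.}
The class $\lambda$ has non-zero degree on $E$. It has degree zero on the other
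F-curves, where the Hodge bundle is an extension of constant bundles. On an
F-curve with source $\bM_{0,4}$, the class $\delta$ of a given type receives
$+1$ from each of the three boundary points of $\bM_{0,4}$ at which the new
node has that type. It receives $-1$ from each leg of that type. This is the
usual normal bundle formula: the smoothing parameter of a node lies in the
tensor product of the two tangent lines, and the tangent line at a leg has
degree $-1$ on $\bM_{0,4}$ (cf. \cite[\S2]{GKM}). Thus, for
$y=u_\irr\delta_\irr+\sum_{\{a,a^c\}}u_a\delta_a$ with $u_a=u_{a^c}$,
\begin{align*}
y\cdot Z&=-u_\irr,& y\cdot U(a)&=-u_a,\\
y\cdot W(a)&=u_a-2u_\irr,& y\cdot T(a,b)&=u_{a+b}-u_a-u_b.
\end{align*}

Now let $x\in H^2(\bM_{g,n})$. Put $u_\irr=-x\cdot Z$ if $g\geq3$, and
$u_\irr=0$ otherwise. If $g\geq2$, the formulas determine the $u_a$ so that $y$
and $x$ agree on all entries of (6) other than $E$. If $g=1$, put $u_{\{i\}}=0$
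and define $u_P=x\cdot T_P+u_{P\setminus\{p\}}$ recursively; then $y$ and $x$
agree on all $T_P$. In both cases choose $t\in\QQ$ with
$(y+t\lambda)\cdot E=x\cdot E$. Then $x-y-t\lambda$ vanishes on
$H_2(\bM_{g,n})$, so $x=y+t\lambda$.
\end{proof}

\section{The $\QQ$-Picard group and the cycle map in any characteristic}
\label{sec:main}

We return to an arbitrary algebraically closed field $k$. Tate twists are
omitted from the notation.

\begin{Theorem}\label{thm:main}
The tautological classes span $\Pic(\bM_{g,n})_\QQ$. For each prime
$\ell\neq\operatorname{char}k$, the cycle map
$\Pic(\bM_{g,n})\otimes\QQ_\ell\to H^2_{et}(\bM_{g,n},\QQ_\ell)$ is an
isomorphism.
\end{Theorem}

Surjectivity and injectivity each take one lemma.

\begin{Lemma}\label{lem:specialization}
We have $H^1_{et}(\bM_{g,n},\QQ_\ell)=0$, and the tautological classes span
$H^2_{et}(\bM_{g,n},\QQ_\ell)$.
\end{Lemma}

\begin{proof}
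For $k=\CC$ this follows from Theorems~\ref{thm:Fcurves} and~\ref{thm:complex}
by comparison with singular cohomology. \'Etale cohomology is invariant under
extensions of algebraically closed fields. So the lemma holds over
$\overline\QQ$, and then whenever $\operatorname{char}k=0$.

In positive characteristic, let $R$ be the ring of Witt vectors of $k$, let
$\Omega$ be an algebraic closure of its fraction field, and let $X$ be the
coarse moduli space over $R$. We claim that the complex of vanishing cycles
$R\Phi(\QQ_\ell)$ of $X/R$ is zero. This is an \'etale local question, so we may
replace $X$ by a quotient $U/G$, with $U$ smooth over $R$ and $G$ finite. Let
$q:U\to U/G$ be the quotient map. As $G$ is transitive on its geometric fibers,
$\QQ_\ell=(q_*\QQ_\ell)^G$. Averaging over $G$ makes this a direct summand of
$q_*\QQ_\ell$. Vanishing cycles commute with finite push-forward and are zero
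for the constant sheaf on a smooth $R$-scheme \cite[XIII, \S2.1]{SGA7}. Hence
$R\Phi(q_*\QQ_\ell)=q_*R\Phi(\QQ_\ell)=0$, which proves the claim.

Since $X$ is proper over $R$, proper base change and the claim show that both
restriction maps
\[
H^i_{et}(X\otimes k,\QQ_\ell)\longleftarrow H^i_{et}(X,\QQ_\ell)
\longrightarrow H^i_{et}(X\otimes\Omega,\QQ_\ell)
\]
are bijective. They respect the tautological classes, which are defined in
$\Pic(X)_\QQ$. By \S\ref{subsec:moduli}, $X\otimes\Omega$ is the moduli space
over $\Omega$, and $\bM_{g,n}\to X\otimes k$ is a universal homeomorphism, so it
induces an isomorphism on \'etale cohomology. The lemma for $k$ thus follows
from the lemma for $\Omega$.
\end{proof}

\begin{Lemma}\label{lem:kummer}
Let $X$ be a normal projective variety over $k$ with $H^1_{et}(X,\QQ_\ell)=0$.
Then $\Pic(X)\otimes\QQ_\ell\to H^2_{et}(X,\QQ_\ell)$ is injective.
\end{Lemma}

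\begin{proof}
The Kummer sequence gives
\[
H^1_{et}(X,\mu_{\ell^m})=\Pic(X)[\ell^m],\qquad
\Pic(X)/\ell^m\hookrightarrow H^2_{et}(X,\mu_{\ell^m}).
\]
As $X$ is normal, $(\Pic^0_X)_{red}$ is an abelian variety
\cite[Theorem~9.5.4]{Kl}. By the first formula its rational Tate module embeds
in $H^1_{et}(X,\QQ_\ell)=0$, so it is trivial. Thus $\Pic(X)$ equals the
N\'eron--Severi group, which is finitely generated \cite[XIII, 5.1]{SGA6}. The
inverse limit of the injections above is therefore an injection
$\Pic(X)\otimes\ZZ_\ell\to H^2_{et}(X,\ZZ_\ell)$. Now invert $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda\subseteq\Pic(\bM_{g,n})_\QQ$ be the span of the tautological
classes, and consider
\[
\Lambda\otimes_\QQ\QQ_\ell\hookrightarrow\Pic(\bM_{g,n})\otimes\QQ_\ell
\longrightarrow H^2_{et}(\bM_{g,n},\QQ_\ell).
\]
By Lemmas~\ref{lem:specialization} and~\ref{lem:kummer}, the composite is
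surjective and the second map is injective. So both maps are bijective, and
$\Lambda=\Pic(\bM_{g,n})_\QQ$.
\end{proof}

\begin{Corollary}
Over any algebraically closed field, $\lambda,\psi_1,\dots,\psi_n$ span
$\Pic(M_{g,n})_\QQ$.
\end{Corollary}

\begin{proof}
The closure in $\bM_{g,n}$ of a divisor on $M_{g,n}$ is $\QQ$-Cartier. Apply
Theorem~\ref{thm:main} to it and restrict to $M_{g,n}$.
\end{proof}

\end{document}
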